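\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\One}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\murec}{\mu^{\mathrm{rec}}_p}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp convergence of recursively inflated permutations]{Sharp permuton convergence for recursively inflated permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\'eray and Rivera-Lopez proved that the permutations obtained by repeatedly inflating a uniform point into $12$ or $21$ converge almost surely to a random permuton. We determine the speed and the fluctuations of this convergence, and we do so for inflations by arbitrary permutations. For any sequence of inflations, we give a necessary and sufficient condition for convergence to a non-constant random permuton, and the exact order of the rectangular distance to the limit. For i.i.d.\ inflations, the condition is that the size has finite mean. Under this sole assumption we identify all limit laws of the distance, which include Gaussian and stable regimes. We also prove a law of the iterated logarithm, whose explicit random constant is finite exactly when the size has finite variance.
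\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $\theta_1,\theta_2,\dots$ be permutations of size at least $2$. To \emph{inflate} a point of a permutation by $\theta$ is to replace it by $|\theta|$ points that are consecutive in position and in value and form the pattern $\theta$. Let $\sigma_0$ be the permutation of size $1$, and obtain $\sigma_n$ from $\sigma_{n-1}$ by inflating a uniform random point by $\theta_n$. We set
\[
\xi_n=|\theta_n|-1,\qquad N_n=|\sigma_n|=1+\xi_1+\dots+\xi_n,\qquad
\gamma_n=\frac{\xi_n}{N_n},\qquad s_n^2=\sum_{l>n}\gamma_l^2 .
\]
We call $(\theta_n)$ \emph{mixed} if its terms are neither all increasing nor all decreasing. If it is not mixed, every $\sigma_n$ is monotone.

When the $\theta_n$ are i.i.d., equal to $12$ with probability $p$ and to $21$ otherwise, $\sigma_{n-1}$ is the random recursive separable permutation $\sigma^{(n),p}$ of F\'eray and Rivera-Lopez \cite{FR}.

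\subsection{The limiting permuton and the speed of convergence}
A permuton is a probability measure on $[0,1]^2$ with uniform marginals. A permutation $\sigma$ of size $N$ is identified with the permuton $\mu_\sigma$ that spreads mass $1/N$ uniformly on each of the $N$ squares of its diagram. The space of permutons is compact, and its weak topology is induced by the \emph{rectangular distance}
\[
d(\mu,\mu')=\sup_R|\mu(R)-\mu'(R)|,
\]
where $R$ runs over axis-parallel rectangles; see \cite{HKMRS} or the survey \cite{BFW}. When $\sigma_n$ converges, we write $\mu$ for its limit and $d_n=d(\mu_{\sigma_n},\mu)$.

The main theorem of \cite{FR} states that $\sigma^{(n),p}$ converges a.s.\ to a random permuton $\murec$, the recursive separable permuton. It gives no rate, and we know of none in later work. Our first result covers every sequence of inflations and gives the optimal rate.

\begin{theo}\label{thm:main}
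Let $(\theta_n)$ be a deterministic sequence.
\begin{enumerate}
\item If $\sum\gamma_n^2<\infty$, then $\sigma_n$ converges a.s.\ to a random permuton $\mu$. There is an absolute constant $C$ such that, for all $n\ge0$ and $t\ge0$,
\[
\Pp\Big(\sup_{m\ge n}d_m>(C+10t)\,s_n\Big)\le e^{-2t^2}.
\]
\item If in addition $(\theta_n)$ is mixed, then $\mu$ is not a.s.\ constant, and there is $c>0$ such that $\Pp(d_n\ge cs_n)\ge c$ for all large $n$. In particular $\E d_n\asymp s_n$.
\item If $\sum\gamma_n^2=\infty$, the set of limit points of $(\sigma_n)$ is a.s.\ equal to a deterministic set. Moreover, there is a sequence with the same sizes as $(\theta_n)$ for which $\sigma_n$ diverges a.s.
\end{enumerate}
\end{theo}

Thus a mixed sequence has a non-constant a.s.\ limit if and only if $\sum\gamma_n^2<\infty$. For example, if $|\theta_n|=\lceil e^{n^\beta}\rceil$ with $0<\beta<1$, this happens exactly when $\beta<1/2$, and then $\E d_n\asymp n^{\beta-1/2}$. The same series appears in Pemantle's work on the time-dependent two-colour P\'olya urn, where it decides whether the limiting proportion belongs to $\{0,1\}$ a.s.\ \cite{Pem}.

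By the \emph{i.i.d.\ model} we mean the case where the $\theta_n$ are independent copies of a random permutation $\theta$ that is neither a.s.\ increasing nor a.s.\ decreasing. We then write $\xi=|\theta|-1$ and $\bar\xi=\E\xi$.

\begin{theo}\label{thm:iid}
Consider the i.i.d.\ model.
\begin{enumerate}
\item The permutations $\sigma_n$ converge a.s.\ to a non-constant random permuton if and only if $\E\xi<\infty$.
\item Let $\E\xi<\infty$ and $1<r<2$. Then $n^{1-1/r}d_n\to0$ a.s.\ if and only if $\E\xi^r<\infty$.
\end{enumerate}
\end{theo}

\begin{rema}
When $\sum\gamma_n^2=\infty$, convergence to a deterministic permuton remains possible, for instance if all $\theta_n$ are increasing. We do not characterize when it occurs.
\end{rema}

\subsection{Fluctuations around the limit}
Consider the i.i.d.\ model with $\E\xi<\infty$. The mass $\mu(R)$ of $R=[x^-,x^+]\times[y^-,y^+]$ is a Lipschitz function of the four coordinates. For Lebesgue-almost every $R$, we may therefore let $c_W,c_E,c_S,c_N$ be the rates at which $\mu(R)$ increases when the left, right, bottom or top side moves outwards. We set
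\[
h_R(x,y)=\One_R(x,y)+c_W\One[x<x^-]+c_E\One[x>x^+]+c_S\One[y<y^-]+c_N\One[y>y^+].
\]
We shall see that, outside a null set of rectangles, $h_R$ takes only countably many values in $L^2(\mu)$. The essential suprema over $R$ below are thus countable suprema.

\subsubsection{Limit laws}
Let $\gamma_{n,1}\ge\gamma_{n,2}\ge\cdots$ be the decreasing rearrangement of $(\gamma_l)_{l>n}$. Given $\mu$, let $\mathbb G$ be the centered Gaussian process with covariance $\mu(hh')-\mu(h)\mu(h')$, and let $Z_1,Z_2,\dots$ be i.i.d.\ points with law $\mu$, independent of $\mathbb G$.

\begin{theo}\label{thm:law}
Let $\epsilon_n>0$ be deterministic, or let $\epsilon_n=s_n$. Assume that, along some sequence of indices, $(s_n,\gamma_{n,1},\gamma_{n,2},\dots)/\epsilon_n$ converges in distribution in $\mathbb R^{\mathbb N}$ to $(s,p_1,p_2,\dots)$. Take this limit independent of $(\mu,\mathbb G,(Z_j))$, and set
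\[
\mathbb X(h)=\Big(s^2-\sum_jp_j^2\Big)^{1/2}\mathbb G(h)+\sum_jp_j\big(h(Z_j)-\mu(h)\big).
\]
Then, along the same indices,
\[
\big(\mu,\ d_n/\epsilon_n\big)\xrightarrow{\ d\ }\Big(\mu,\ \esssup_R|\mathbb X(h_R)|\Big).
\]
Jointly with this, $(\mu(R)-\mu_{\sigma_n}(R))/\epsilon_n$ converges in distribution to $\mathbb X(h_R)$, for any finite family of rectangles outside a fixed null set.
\end{theo}

For $\epsilon_n=s_n$, compactness shows that every sequence of indices has a subsequence that satisfies the hypothesis. The theorem therefore describes all the limit laws of $d_n/s_n$. Two cases are the following, where $\kappa=\sqrt{\E\xi^2}/\E\xi\in[1,\infty]$.

\begin{coro}\label{cor:laws}
If $\E\xi^2<\infty$, then
\[
\sqrt n\,d_n\xrightarrow{\ d\ }\kappa\esssup_R|\mathbb G(h_R)|.
\]
If $\Pp(\xi>x)\sim Lx^{-\alpha}$ with $L>0$ and $1<\alpha<2$, then
\[
n^{1-1/\alpha}d_n\xrightarrow{\ d\ }\frac1{\bar\xi}\Big(\frac L{\alpha-1}\Big)^{1/\alpha}
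\esssup_R\Big|\sum_j\Gamma_j^{-1/\alpha}\big(h_R(Z_j)-\mu(h_R)\big)\Big|,
\]
where $\Gamma_1<\Gamma_2<\cdots$ is an independent Poisson process of rate $1$.
\end{coro}

\subsubsection{The law of the iterated logarithm}
Set $\Lambda(\mu)=\esssup_R\sqrt{\Var_\mu(h_R)}$.

\begin{theo}\label{thm:lil}
Almost surely, $\frac12\le\Lambda(\mu)\le1$ and
\[
\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\;d_n=\kappa\,\Lambda(\mu).
\]
In particular, the left-hand side is finite if and only if $\E\xi^2<\infty$.
\end{theo}

\subsection{The recursive separable case}
For the model of \cite{FR}, we have $\kappa=1$ and $s_{n-1}^2\le1/n$. Its convergence theorem is thus sharpened as follows.

\begin{coro}
Let $p\in(0,1)$ and $\delta_n=d(\mu_{\sigma^{(n),p}},\murec)$. Then $\E\delta_n\asymp n^{-1/2}$, and
\begin{gather*}
\Pp\Big(\sup_{m\ge n}\delta_m>\frac{C+10t}{\sqrt n}\Big)\le e^{-2t^2},\qquad
\sqrt n\,\delta_n\xrightarrow{\ d\ }\esssup_R|\mathbb G(h_R)|,\\
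\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\;\delta_n=\Lambda(\murec)\in\big[\tfrac12,1\big]\quad\text{a.s.}
\end{gather*}
\end{coro}

\begin{rema}
It is shown in \cite{FR} that $\sigma^{(n),p}$ has the law of a sample of size $n$ from $\murec$. The joint laws with $\murec$ differ, however: $\sigma^{(2),p}$ is a function of $\murec$, while a sample of size $2$ is not. Results on permuton samples \cite{HKMRS,BFW} therefore do not apply directly. Later work on $\murec$ addresses other questions. It is the stationary law of a permuton-valued diffusion in \cite{FR2}, and its approximation by optimally chosen permutations is discussed in \cite{Maga}.
\end{rema}

\begin{rema}
Several ingredients have precedents. The function $h_R$ is the usual correction for passing to ranks in the theory of empirical copulas. For non-smooth copulas, the closest work is that of B\"ucher, Segers and Volgushev \cite{BSV}, and Proposition~\ref{prop:linear} is in the spirit of their argument. Rates for the predictive distributions of randomly reinforced urns are studied in \cite{BCPR}, and limit theorems for the tail sums of a martingale go back to Heyde \cite{Hey}. The families of Lemma~\ref{lem:families} are modelled on the urn of Blackwell and MacQueen \cite{BM}. The form of $\mathbb X$ is that of Kallenberg's processes with exchangeable increments \cite{Kal}.
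\end{rema}

\subsection{Outline of the paper}
Section~\ref{sec:background} sets up notation and three elementary tools. Section~\ref{sec:convergence} constructs the limit and proves Theorems~\ref{thm:main} and~\ref{thm:iid}. Section~\ref{sec:fluct} is devoted to the fluctuations. Throughout, $C$ denotes an absolute constant whose value may change.

\section{Background}\label{sec:background}

\subsection{Genealogy and urns}
Let $V_n$ be the set of points of $\sigma_n$. We write $u<_1v$ if $u$ is to the left of $v$, and $u<_2v$ if $u$ is below $v$. Let $Y_n\in V_{n-1}$ be the point inflated at step $n$. The $|\theta_n|$ points replacing it are its children, and every other point of $V_{n-1}$ has a single child. The descendants of a point $v$ form the \emph{block} of $v$.

A function on $V_k$ is said to have \emph{level} $k$. We extend it to $V_n$, $n\ge k$, by making it constant on blocks, and we extend subsets of $V_k$ in the same way. Let $\nu_n$ be the uniform probability measure on $V_n$, and let $\F_n$ be generated by $Y_1,\dots,Y_n$ and the whole sequence $(\theta_l)$. If $h$ has level $k<l$, then
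\begin{equation}\label{eq:incr}
\nu_l(h)-\nu_{l-1}(h)=\gamma_l\big(h(Y_l)-\nu_{l-1}(h)\big).
\end{equation}
Hence $\nu_l(h)$ is a bounded martingale, whose limit we call $\nu_\infty(h)$. By iterating \eqref{eq:incr}, we get for $A\subset V_n$ and $n\le m\le\infty$
\begin{equation}\label{eq:var}
\Var\big(\nu_m(A)\mid\F_n\big)=\nu_n(A)\big(1-\nu_n(A)\big)\Big(1-\prod_{n<l\le m}(1-\gamma_l^2)\Big).
\end{equation}
The last factor is at most $s_n^2$. Also, $2\xi_lN_{l-1}\ge N_l$ gives $2\gamma_l^2\ge1/N_{l-1}-1/N_l$, so that
\begin{equation}\label{eq:Ns}
1/N_n\le2s_n^2\qquad\text{and}\qquad1/N_n\le\sqrt2\,s_n.
\end{equation}

\subsection{Weighted permutations}
Let $\sigma$ be a permutation of size $N$ and $w$ a probability vector on its points. Put $x_v=w\{u:u<_1v\}$ and $y_v=w\{u:u<_2v\}$. The \emph{column} and \emph{row} of $v$ are the intervals $[x_v,x_v+w_v]$ and $[y_v,y_v+w_v]$, and $Q_v$ is their product. A permuton has \emph{type} $(\sigma,w)$ if it gives mass $w_v$ to each $Q_v$. For instance, $\mu_{\sigma_m}$ has type $(\sigma_n,\nu_m)$ for all $m\ge n$.

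Let $\A(\sigma)$ be the family of traces of rectangles on the diagram of $\sigma$. For a vector $e$ indexed by the points, set $\|e\|_\sigma=\max_{A\in\A(\sigma)}|e(A)|$.

\begin{lemm}\label{lem:compare}
If $\lambda$ has type $(\sigma,w)$ and $\nu$ is the uniform vector, then
\[
d(\lambda,\mu_\sigma)\le5\|w-\nu\|_\sigma+4/N.
\]
\end{lemm}
\begin{proof}
Let $R$ have its corners on the grid of mesh $1/N$, and let $A$ be the set of points whose square lies in $R$. The same columns and rows, taken with the weights $w$, define a rectangle $R'$. We have $\mu_\sigma(R)=\nu(A)$ and $\lambda(R')=w(A)$. Each side of $R'$ is within $\|w-\nu\|_\sigma$ of the corresponding side of $R$. Since $\lambda$ has uniform marginals, $|\lambda(R)-\mu_\sigma(R)|\le5\|w-\nu\|_\sigma$. Finally, rounding an arbitrary rectangle to the grid changes its mass by at most $2/N$ under any permuton.
\end{proof}

For distinct points $i,j$, the \emph{cell} $(i,j)$ is the interior of the product of the column of $i$ and the row of $j$. Put $\alpha=\One[i<_2j]$, $\beta=\One[j<_1i]$ and
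\[
g_{ij}(v)=\big(\One[v<_1i]-\beta\big)\big(\One[v<_2j]-\alpha\big).
\]

\begin{lemm}\label{lem:cell}
If $\lambda$ has type $(\sigma,w)$ and $(x,y)$ lies in the cell $(i,j)$, then
\begin{equation}\label{eq:cell}
\lambda([0,x]\times[0,y])=\alpha x+\beta y-\alpha\beta+w(g_{ij}).
\end{equation}
We have $g_{ij}=\pm\One_A$ for a set $A$ that contains neither $i$ nor $j$. If $\sigma$ is not monotone, then $i$ and $j$ can be chosen so that $A\ne\emptyset$.
\end{lemm}
\begin{proof}
The left-hand side equals $w\{v:v<_1i,\,v<_2j\}+\alpha(x-x_i)+\beta(y-y_j)$. Expanding $g_{ij}$ gives \eqref{eq:cell}. Each factor of $g_{ij}$ has constant sign; the first vanishes at $j$ and the second at $i$. In a non-monotone pattern of size $3$, the point $i$ with the middle position differs from the point $j$ with the middle value, and $g_{ij}$ is nonzero at the third point.
\end{proof}

\subsection{A maximal inequality}
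\begin{lemm}\label{lem:vc}
Let $X_j$ be i.i.d.\ points of $\sigma$ with law $\nu$, let $b=(b_j)$ be a finite sequence of reals, and set $e=\sum_jb_j(\delta_{X_j}-\nu)$. For every set $B$ of points,
\[
\E\max_{A\in\A(\sigma)}|e(A\cap B)|^4\le C\big(\nu(B)^2\|b\|_2^4+\nu(B)\|b\|_4^4\big).
\]
In particular, $\E\|e\|_\sigma\le C\|b\|_2$.
\end{lemm}
\begin{proof}
Rectangles form a class of VC dimension $4$. Dudley's entropy bound and the uniform covering bound for VC classes \cite[Sections 2.2 and 2.6]{VW} give
\[
\E\max_{A\in\A(\sigma)}\Big|\sum_j\eps_jc_j\One_A(u_j)\Big|^4\le C\|c\|_2^4
\]
for any points $u_j$, any reals $c_j$ and independent uniform signs $\eps_j$. By symmetrization \cite[Section 2.3]{VW}, the quantity to be bounded is thus at most $C\,\E(\sum_jb_j^2\One_B(X_j))^2$. Expanding the square concludes the proof.
\end{proof}

\section{Construction and convergence}\label{sec:convergence}

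\subsection{The general strategy}
For $m\ge n$, the permuton $\mu_{\sigma_m}$ is a reweighting of $\sigma_n$, with weights produced by a P\'olya urn. We show that
\[
M_n=\sup_{n\le m\le\infty}\|\nu_m-\nu_n\|_{\sigma_n}
\]
is sub-Gaussian at scale $s_n$. Lemma~\ref{lem:compare} then shows that $(\sigma_n)$ is a Cauchy sequence. The lower bound comes from the exact formula \eqref{eq:cell}. Until Section~\ref{ssec:iid}, the sequence $(\theta_n)$ is deterministic.

\subsection{Concentration of the weights}
\begin{lemm}\label{lem:families}
Let $n\le m<\infty$, and condition on $\F_n$. As measures on $V_n$,
\[
\nu_m-\nu_n=\sum_jb_j(\delta_{X_j}-\nu_n),
\]
where $b_1\ge b_2\ge\dots\ge0$ is a finite random sequence with $\E\|b\|_2^2\le s_n^2$, and the $X_j$ are i.i.d.\ with law $\nu_n$ and independent of $b$.
\end{lemm}
\begin{proof}
We may assume $N_n\ge2$. View the points as balls, labelled by their ancestors in $V_n$. At step $l>n$, a uniform ball is drawn, and it is returned together with $\xi_l$ new balls of the same label. If the ball drawn is one of the $N_n$ original balls, let the new balls start a new family. Otherwise, let them join the family of the ball drawn.

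The evolution of the family sizes does not depend on which original balls are drawn. Given this evolution, the labels of the families are therefore i.i.d.\ with law $\nu_n$. Let $N_mb_j$ be the size of the $j$th largest family at time $m$, and let $X_j$ be its label. Then $\nu_m=\frac{N_n}{N_m}\nu_n+\sum b_j\delta_{X_j}$, which is the stated identity. It gives $\Var\nu_m(A)=\nu_n(A)(1-\nu_n(A))\,\E\|b\|_2^2$, and we compare this with \eqref{eq:var}.
\end{proof}

\begin{prop}\label{prop:conc}
If $s_n<\infty$, then $\Pp(M_n>(C+t)s_n\mid\F_n)\le e^{-2t^2}$ for all $t\ge0$.
\end{prop}
\begin{proof}
Condition on $\F_n$, and set $W_m=\|\nu_m-\nu_n\|_{\sigma_n}$. Lemmas~\ref{lem:vc} and~\ref{lem:families} give $\E W_m\le Cs_n$.

Fix $n<l\le m$. Given $\F_{l-1}$, two choices of $Y_l$ produce urns that differ only in the label of $\xi_l$ balls. Couple these urns by drawing the same ball at each later step. The proportion of balls descending from those $\xi_l$ balls is a martingale started at $\gamma_l$, and its value at time $m$ bounds the difference between the two values of $W_m$. Hence, given $\F_{l-1}$, the variable $\E[W_m\mid\F_l]$ lies in an interval of length $\gamma_l$. By Hoeffding's lemma,
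\[
\E e^{zW_m}\le\exp(Czs_n+z^2s_n^2/8),\qquad z\ge0.
\]
Now $(W_m)_{m\ge n}$ is a submartingale, being a maximum of absolute values of martingales. Apply Doob's inequality to $e^{zW_m}$ with $z=4t/s_n$, and let $m\to\infty$.
\end{proof}

\subsection{The convergence argument}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:compare}, the set $\{\mu_{\sigma_m}:m\ge n\}$ has diameter at most $10M_n+8/N_n$. This diameter is non-increasing in $n$, and it tends to $0$ in probability by Proposition~\ref{prop:conc}. It thus tends to $0$ a.s., and $\sigma_n$ has a limit $\mu$. The same diameter bounds $\sup_{m\ge n}d_m$, so the inequality follows from Proposition~\ref{prop:conc} and \eqref{eq:Ns}.
\end{proof}

By passing to the limit, we see that $\mu$ has type $(\sigma_k,\nu_\infty)$ for every $k$. From now on we write $w_v=\nu_\infty(v)$, and the squares $Q_v$ refer to these weights. A function $h$ of level $k$ is also viewed as a function on $\bigcup_{v\in V_k}Q_v$, so that $\mu(h)=\nu_\infty(h)$. Finally, $\max_{v\in V_k}w_v$ is non-increasing in $k$ and is at most $M_k+1/N_k$. Therefore
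\begin{equation}\label{eq:mesh}
\max_{v\in V_k}w_v\longrightarrow0\quad\text{a.s.}
\end{equation}

\subsection{Optimality}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $k$ such that $\theta_1,\dots,\theta_k$ are neither all increasing nor all decreasing, and condition on a value of the first $k$ steps. Then $\sigma_k$ is not monotone.

We first claim that every probability vector $q$ on $V_k$ is in the support of the law of $(w_v)_{v\in V_k}$. At each step $l>k$, let us inflate a point in the block of some $v\in V_k$ with $\nu_{l-1}(v)\le q_v$. Right after such a step we have $\nu_l(v)\le q_v+\gamma_l$. Between such steps $\nu_l(v)$ decreases, and it tends to $0$ if there are only finitely many of them. Thus $\limsup_l\nu_l(v)\le q_v$ for all $v$, which forces $\nu_l\to q$ on $V_k$. The process follows this strategy up to any given time with positive probability, so the claim follows from Proposition~\ref{prop:conc}.

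Let $q$ be uniform on an increasing pair of points, and then on a decreasing pair. We find that $\mu([0,\frac12]^2)$ is close to $\frac12$ with positive probability, and close to $0$ with positive probability. Hence $\mu$ is not constant.

Next, take $i,j$ and $A\ne\emptyset$ as in Lemma~\ref{lem:cell}. By the claim, the event
\[
F_n=\{\nu_n(i),\ \nu_n(j),\ \nu_n(A)\ge1/4\}
\]
has probability bounded away from $0$ for large $n$. On $F_n\cap\{M_n<1/8\}$, the center of the cell $(i,j)$ for the weights $\nu_n$ also lies in the cell $(i,j)$ for the weights $\nu_\infty$. Then \eqref{eq:cell} gives
\begin{equation}\label{eq:lower}
d_n\ge|\nu_\infty(A)-\nu_n(A)|.
\end{equation}
On $F_n$ and for large $n$, the right-hand side has conditional second moment at least $s_n^2/10$ given $\F_n$, by \eqref{eq:var}. Its conditional fourth moment is at most $Cs_n^4$, by Proposition~\ref{prop:conc}. Since $\Pp(M_n\ge1/8)\to0$, the Paley--Zygmund inequality concludes the proof.
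\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We use the following immediate fact: if a block with pattern $\tau$ contains a proportion $1-\delta$ of the points of $\sigma$, then $d(\mu_\sigma,\mu_\tau)\le C\delta$.

Fix $k$. The product in \eqref{eq:var} vanishes for $m=\infty$, so $\nu_\infty(v)\in\{0,1\}$ for all $v\in V_k$. Hence $\sigma_n$ is a.s.\ at distance $o(1)$ from the pattern of the largest of the blocks of the points of $V_k$. Let $J_l$ be the position of $Y_l$ in $\sigma_{l-1}$. The $J_l$ are independent, and the patterns of these blocks depend only on $(J_l)_{l>k}$. By Kolmogorov's zero--one law, $\liminf_nd(\mu_{\sigma_n},\lambda)$ is a.s.\ constant for each permuton $\lambda$. This function of $\lambda$ is $1$-Lipschitz, and the space of permutons is separable. Its zero set, which is the set of limit points, is therefore deterministic.

Finally, choose $n_1<n_2<\cdots$ such that, with probability at least $1-2^{-j}$, the block of some point of $V_{n_j}$ contains a proportion at least $1-2^{-j}$ of $V_{n_{j+1}}$. This choice depends only on the sizes. For $n_j<l\le n_{j+1}$, take $\theta_l$ increasing if $j$ is even and decreasing if $j$ is odd. Then both diagonal permutons are a.s.\ limit points.
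\end{proof}

\subsection{The i.i.d.\ model}\label{ssec:iid}
Here $(\theta_n)$ is a.s.\ mixed, and the above results apply conditionally on it. We shall use the standard implication
\begin{equation}\label{eq:series}
\E\xi^r<\infty,\quad q>r\qquad\Longrightarrow\qquad\sum_l\xi_l^q\,l^{-q/r}<\infty\quad\text{a.s.}
\end{equation}
It holds because $\sum_l\E\min(1,\xi^ql^{-q/r})<\infty$.

\begin{lemm}\label{lem:positive}
If $\E\xi<\infty$, then a.s.\ $w_v>0$ for all $k$ and all $v\in V_k$. The block of $v$, observed at the steps when it changes, evolves as a copy of $(\sigma_n)$.
\end{lemm}
\begin{proof}
Run the process in continuous time, inflating each point at rate $1$ by an independent copy of $\theta$. After the $k$th jump, the blocks of the points of $V_k$ evolve as independent copies of the whole process. Their sizes at integer times are Galton--Watson processes $\zeta^v_t$, supercritical, with finite mean and no extinction. By the Seneta--Heyde theorem \cite[Section I.10]{AN}, there are constants $a_t$ such that $\zeta^v_t/a_t$ converges a.s.\ to some $\zeta^v\in(0,\infty)$. Thus $w_v=\zeta^v/\sum_u\zeta^u>0$.
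\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
(i) If $\E\xi<\infty$, then $\sum\gamma_l^2\le\sum\xi_l^2/l^2<\infty$ by \eqref{eq:series}, and Theorem~\ref{thm:main} applies.

If $\E\xi=\infty$, Kesten's theorem \cite{Kes} states that $\limsup\xi_n/(\xi_1+\dots+\xi_{n-1})=\infty$ a.s. Thus $\limsup\gamma_n=1$. The $1$-Lipschitz function
\[
\ell(\lambda)=\liminf_n\big(d(\mu_{\theta_n},\lambda)+1-\gamma_n\big)
\]
is a.s.\ deterministic, by the Hewitt--Savage zero--one law. We have $d(\mu_{\sigma_n},\mu_{\theta_n})\le C(1-\gamma_n)$. Hence, whenever $\sigma_n$ converges, its limit is the unique zero of $\ell$, and so it is deterministic.

(ii) If $\E\xi^r<\infty$, then Theorem~\ref{thm:main}(i) and \eqref{eq:series} give
\[
\sum_j2^{2j(1-1/r)}\,\E\Big[\sup_{n\ge2^j}d_n^2\Bigm|\F_0\Big]
\le C\sum_j2^{2j(1-1/r)}s_{2^j}^2\le C_r\sum_l\xi_l^2\,l^{-2/r}<\infty.
\]
Hence $n^{1-1/r}d_n\to0$ a.s.

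Conversely, take $k$ such that $\sigma_k$ is not monotone, and take $i,j$ and $A\neq\emptyset$ as in Lemma~\ref{lem:cell}. By Lemma~\ref{lem:positive}, the cell $(i,j)$ of $\mu$ is not empty and $0<\nu_\infty(A)<1$. Thus \eqref{eq:lower} holds for all large $n$. By \eqref{eq:incr}, we then have
\[
d_n+d_{n-1}\ge\gamma_n\min\big(\nu_{n-1}(A),1-\nu_{n-1}(A)\big).
\]
If $\E\xi^r=\infty$, then $\limsup\xi_n/n^{1/r}=\infty$ by the Borel--Cantelli lemma. Since $N_n\sim\bar\xi n$, we get $\limsup n^{1-1/r}d_n=\infty$.
\end{proof}

\section{Fluctuations around the limiting permuton}\label{sec:fluct}
In this section we consider the i.i.d.\ model with $\E\xi<\infty$.

\subsection{Linearization}
A \emph{frame} of level $k$ is a quadruple $f=(i^-,i^+,j^-,j^+)$ of distinct points of $V_k$ with $i^-<_1i^+$ and $j^-<_2j^+$. We set
\[
h_f=g_{i^+j^+}-g_{i^-j^+}-g_{i^+j^-}+g_{i^-j^-}.
\]
The value $h_f(v)$ depends only on the relative order of $v$ and the four points. Replacing the points of $f$ by descendants does not change $h_f$. The finite sets $\Hh_k=\{h_f:f\text{ of level }k\}$ therefore increase with $k$, and we call $\Hh$ their union.

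A rectangle $R$ \emph{fits} $f$ if $x^\pm$ is interior to the column of $i^\pm$ and $y^\pm$ is interior to the row of $j^\pm$. In that case \eqref{eq:cell} gives
\[
c_W=\One[j^-<_2i^-<_2j^+],\qquad c_E=\One[j^-<_2i^+<_2j^+],
\]
and similar formulas for $c_S$ and $c_N$. Moreover, if $(x,y)$ is in the cell $(i,j)$, then $g_{ij}$ coincides $\mu$-a.e.\ with the function
\[
(x',y')\mapsto\big(\One[x'<x]-\beta\big)\big(\One[y'<y]-\alpha\big).
\]
Expanding this expression at the four corners shows that $h_R-h_f$ is $\mu$-a.e.\ constant.

By \eqref{eq:mesh}, the squares of level $k$ have total area tending to $0$, so almost every rectangle fits some frame. By Lemma~\ref{lem:positive}, every frame is fitted by a non-empty open set of rectangles. The essential suprema of the introduction are therefore suprema over $\Hh$.

Let $\rho_n$ be obtained from $\mu$ by rescaling its mass in each $Q_v$, $v\in V_n$, to $1/N_n$. Set $\Delta_n=\mu-\rho_n$. For $h\in\Hh$, let $\bar h(v)$ be the $\mu$-average of $h$ on $Q_v$, $v\in V_n$. Then
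\[
\Delta_n(h)=(\nu_\infty-\nu_n)(\bar h),
\]
and $\bar h=h$ when $h$ has level at most $n$.

\begin{prop}\label{prop:linear}
The following hold a.s.
\begin{enumerate}
\item If $R$ fits $f$, then $\mu(R)-\mu_{\sigma_n}(R)=\Delta_n(h_f)$ for all large $n$. In particular, for each $m$, we have $d_n\ge\max_{h\in\Hh_m}|\Delta_n(h)|$ for all large $n$.
\item For every $n$, we have $d_n\le\sup_{h\in\Hh}|\Delta_n(h)|+4/N_n$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) For large $n$, the rectangle $R$ also fits $f$ for the weights $\nu_n$. Apply \eqref{eq:cell} to both permutons at the four corners.

(ii) For $t\in[0,1]$, the measure $\rho^t=\mu-t\Delta_n$ has a density with respect to $\mu$ that is bounded above and bounded away from $0$. Its two marginal distribution functions are thus homeomorphisms of $[0,1]$. They map $\rho^t$ to a permuton $\mu^t$, which has type $(\sigma_k,(\rho^t(Q_v))_{v\in V_k})$ for every $k$. We have $\mu^0=\mu$, and $d(\mu^1,\mu_{\sigma_n})\le4/N_n$ by Lemma~\ref{lem:compare}. The measures $\rho^t$ and $\rho^{t'}$ differ by at most $|t-t'|$ on any set. As in the proof of Lemma~\ref{lem:compare}, this yields $d(\mu^t,\mu^{t'})\le5|t-t'|$.

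For each $t$, almost every $R$ fits some frame for the weights $\rho^t$. By Fubini's theorem, for almost every $R$ this is the case for almost every $t$. If $R$ fits $f$ at time $t$, it does so at nearby times, and \eqref{eq:cell} gives $\frac{d}{dt}\mu^t(R)=-\Delta_n(h_f)$. By integration, $|\mu^1(R)-\mu(R)|\le\sup_{\Hh}|\Delta_n|$ for almost every $R$. By continuity, this holds for all $R$.
\end{proof}

It remains to replace $\Hh$ by a finite family. Two frames of level at least $k$ are \emph{$k$-similar} if their corresponding points have the same ancestors in $V_k$ and the two quadruples are in the same relative order. For $n\ge k$ and a vector $e$ on $V_n$, let
\[
\omega_k(e)=\max_{v\in V_k}\ \max_{A\in\A(\sigma_n)}|e(A\cap B_v)|,
\]
where $B_v\subset V_n$ is the block of $v$.

\begin{lemm}\label{lem:similar}
If $f$ and $f'$ are $k$-similar, then $\bar h_f-\bar h_{f'}$ is supported on at most four blocks $B_v$, $v\in V_k$. For every vector $e$ on $V_n$, we have $|e(\bar h_f-\bar h_{f'})|\le C\omega_k(e)$.
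\end{lemm}
\begin{proof}
A point outside the blocks containing the frames has the same relative position with respect to $f$ and $f'$. This proves the first assertion. Each $h\in\Hh$ is $\mu$-a.e.\ a linear combination of a bounded number of indicators of rectangles, with bounded coefficients. For a rectangle $R$, the function $\overline{\One_R}$ is the indicator of a set in $\A(\sigma_n)$, except at no more than four points. Singletons belong to $\A(\sigma_n)$, so $|e(\bar h\One_{B_v})|\le C\omega_k(e)$.
\end{proof}

\subsection{Patterns around a typical point}
When $\xi$ is heavy-tailed, a single point of $\sigma_n$ can carry a weight of order $s_n$. The next lemma will allow us to handle rectangles whose sides cut through the square of such a point.

Call a permutation \emph{attainable} if it equals some $\sigma_n$ with positive probability. For $m\ge k$, a point $u\in V_m$ is \emph{$k$-rich} if the following holds. For every pattern $\pi$ of size at most $5$ of an attainable permutation, and every point $a$ of $\pi$, there is an occurrence of $\pi$ in $V_m$ in which $u$ plays the role of $a$, and all points of this occurrence have the same ancestor in $V_k$.

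\begin{lemm}\label{lem:rich}
Almost surely, for every $k$, the total weight $\sum w_u$ of the $k$-rich points $u\in V_m$ tends to $1$ as $m\to\infty$.
\end{lemm}
\begin{proof}
Fix $k$, a permutation $\tau$ in the support of $\theta$, and $i\le|\tau|$. Consider the points of $V_m$ that do not descend from the $i$th child created at a step $l\in(k,m]$ with $\theta_l=\tau$. Given $(\theta_l)$, their expected proportion is $\prod(1-1/N_l)$, where the product runs over these steps. This is also their expected total weight. It tends to $0$, because $N_l\sim\bar\xi l$ and $\tau$ has positive frequency.

For $\mu$-almost every $z$, let $u_m(z)$ be the point of $V_m$ whose square contains $z$. We have shown that, for $\mu$-almost every $z$ and all $(\tau,i)$, the line $(u_m(z))_m$ passes infinitely often through the $i$th child of an inflation by $\tau$. Call such a $z$ typical. Every square contains a typical point, by Lemma~\ref{lem:positive}.

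Let $z$ be typical, let $\pi$ be attainable and let $a$ be a point of $\pi$. We claim that, for every $k$ and all large $m$, the pattern $\pi$ occurs in $V_m$ inside the block of $u_k(z)$, with $u_m(z)$ in the role of $a$. We use induction on $|\pi|$, the case $|\pi|=1$ being trivial. The permutation $\pi$ is obtained from some $\tau$ in the support of $\theta$ by substituting smaller attainable permutations $\pi_1,\dots,\pi_{|\tau|}$ for its points. Say that $a$ lies in $\pi_i$. Choose a step $l>k$ at which $u_l(z)$ is the $i$th child of an inflation by $\tau$. Apply the induction hypothesis to $z$ and $\pi_i$, and, for $j\ne i$, to a typical point in the square of the $j$th child and $\pi_j$. This proves the claim.

There are finitely many patterns of size at most $5$. Hence $u_m(z)$ is $k$-rich for all large $m$, and dominated convergence concludes the proof.
\end{proof}

\begin{prop}\label{prop:reduce}
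For every $\delta>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\Pp\Big(\sup_{\Hh}|\Delta_n|>\max_{\Hh_m}|\Delta_n|+\delta s_n\Big)=0.
\]
\end{prop}
\begin{proof}
By Fatou's lemma and dominated convergence, we may condition on $(\theta_l)$. Fix $K\ge1$ and $k\le m\le n$. Choose $n'\ge n$ so large that
\[
r_n=\sum_{u\in V_n}|\nu_\infty(u)-\nu_{n'}(u)|
\]
has expectation at most $s_n/n$. Apply Lemma~\ref{lem:families} between $n$ and $n'$, adding zero terms to $b$ if needed, and write
\[
\nu_{n'}-\nu_n=\sum_{j\le K}b_j(\delta_{X_j}-\nu_n)+e.
\]
Put $\eta=\max_{v\in V_k}\nu_n(v)$. Since $b_j^2\le\|b\|_2^2/K$ for $j>K$, summing Lemma~\ref{lem:vc} over the blocks $B_v$ gives
\begin{equation}\label{eq:small}
\E\big[\omega_k(e)^4\mid\F_n,b\big]\le C\|b\|_2^4\,(\eta+1/K).
\end{equation}

Let $G$ be the event that the following three conditions hold.
\begin{itemize}
\item The points $X_1,\dots,X_K$ have distinct ancestors in $V_k$.
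\item Their ancestors $u_1,\dots,u_K$ in $V_m$ are $k$-rich.
\item Every point of $V_k$ has a $k$-rich descendant in $V_m$.
\end{itemize}
Given $\F_n$, the first condition fails with probability at most $K^2\eta$. The second fails with probability at most $K$ times the $\nu_n$-mass of the points of $V_m$ that are not $k$-rich. By \eqref{eq:mesh} and Lemmas~\ref{lem:positive} and~\ref{lem:rich}, $\Pp(G)\to1$ when $n$, then $m$, then $k$ tend to infinity.

Assume that $G$ holds, and let $f$ be any frame. We may take its level $m'$ larger than $n$. Let $\eps\in\{\pm1\}$ be such that $|\Delta_n(h_f)|=\eps\Delta_n(h_f)$. Since $\bar h_f(X_j)$ is an average, each $X_j$ with $j\le K$ has a descendant $v_j\in V_{m'}$ with $\eps h_f(v_j)\ge\eps\bar h_f(X_j)$.

The block of any point of $V_k$ contains at most five of the points $i^\pm,j^\pm,v_1,\dots,v_K$, and at most one of the $v_j$. By richness, we can replace them with points of $V_m$ in the same block and the same relative order, in such a way that $v_j$ is replaced by $u_j$. Doing this in every block produces a frame $f'$ of level $m$ that is $k$-similar to $f$ and satisfies
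\[
h_{f'}(X_j)=h_{f'}(u_j)=h_f(v_j),\qquad j\le K.
\]
The function $g=\eps(\bar h_f-h_{f'})$ on $V_n$ is bounded by $C$, is supported on at most four blocks, and satisfies $g(X_j)\le0$ for $j\le K$. Using Lemma~\ref{lem:similar} and $\sum_{j\le K}b_j\le\sqrt K\|b\|_2$, we obtain
\[
|\Delta_n(h_f)|-|\Delta_n(h_{f'})|\le(\nu_\infty-\nu_n)(g)\le C\big(\sqrt K\,\|b\|_2\,\eta+\omega_k(e)+r_n\big).
\]
This bound does not depend on $f$. Recall that $\E\|b\|_2^2\le s_n^2$. By \eqref{eq:mesh} and \eqref{eq:small}, the bound divided by $s_n$ tends to $0$ in probability when $n$, $m$, $k$ and $K$ tend to infinity in this order.
\end{proof}

\subsection{Limit laws}
\begin{proof}[Proof of Theorem~\ref{thm:law}]
We first study $\Delta_n$ at a fixed level $m$. We work on the event that the first $m$ steps take given values, so that $V_m$ is a fixed set. Let $h$ be a function on $V_m$, and let $n\ge m$.

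After enlarging the probability space, we can construct points $Y_l'\in V_m$, $l>n$, with the following property. Given everything up to step $l-1$, the point $Y'_l$ has law $\nu_n$, and it differs from the ancestor of $Y_l$ with probability at most $\sum_{v\in V_m}|\nu_{l-1}(v)-\nu_n(v)|$. By \eqref{eq:var}, this sum has expectation at most $N_ms_n$ given $\F_n$. By \eqref{eq:incr},
\[
\Delta_n(h)-\sum_{l>n}\gamma_l\big(h(Y_l')-\nu_n(h)\big)
\]
is a sum of martingale differences. Its second moment given $\F_n$ is at most $4\|h\|_\infty^2N_ms_n^3$, so it is $o(\epsilon_n)$ in probability.

Write $\Pi_n=(s_n,\gamma_{n,1},\gamma_{n,2},\dots)/\epsilon_n$. The $Y'_l$ are i.i.d.\ given $\F_n$, so
\[
\E\big[e^{\mathrm i\Delta_n(h)/\epsilon_n}\mid\F_n\big]-\chi(\nu_n,\Pi_n)\longrightarrow0\quad\text{in probability},
\]
where
\[
\chi\big(\nu,(s,p_1,p_2,\dots)\big)=e^{-s^2\Var_\nu(h)/2}\prod_j\Big[e^{p_j^2\Var_\nu(h)/2}\,\nu\big(e^{\mathrm ip_j(h-\nu(h))}\big)\Big].
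\]
On the set of non-increasing sequences $p\ge0$ with $\sum p_j^2\le s^2$, we have $p_j\le s/\sqrt j$, and the $j$th factor is $1+O(p_j^3)$. Hence $\chi$ is continuous on this set. It is bounded by $1$, and for $\nu=\nu_\infty$ it is the conditional expectation of $e^{\mathrm i\mathbb X(h)}$.

The vector $\Pi_n$ is a function of $(\theta_l)$ that is invariant under permutations of $\theta_1,\dots,\theta_n$. By reverse martingale convergence and the Hewitt--Savage law, it is asymptotically independent of any fixed random variable. Therefore
\[
\E\big[Ue^{\mathrm i\Delta_n(h)/\epsilon_n}\big]\longrightarrow\E\big[Ue^{\mathrm i\mathbb X(h)}\big]
\]
for every bounded $U$ that is measurable with respect to some $\F_{m'}$. By approximation in $L^1$, the same holds for every bounded function $U$ of the process. In other words, $\Delta_n/\epsilon_n$ converges stably to $\mathbb X$ at each fixed level. In particular,
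\[
\Big(\mu,\ \max_{\Hh_m}|\Delta_n|/\epsilon_n\Big)\xrightarrow{\ d\ }\Big(\mu,\ \max_{\Hh_m}|\mathbb X|\Big).
\]

By Propositions~\ref{prop:linear} and~\ref{prop:reduce} and by \eqref{eq:Ns}, $(d_n-\max_{\Hh_m}|\Delta_n|)/\epsilon_n$ tends to $0$ in probability when $n$ and then $m$ tend to infinity. Also, $\max_{\Hh_m}|\mathbb X|$ increases to $\sup_\Hh|\mathbb X|$. This limit is finite, because $d_n/\epsilon_n$ is tight by Theorem~\ref{thm:main}(i). The first assertion follows.

By Fubini's theorem, every rectangle outside a fixed null set a.s.\ fits a frame. The second assertion thus follows from Proposition~\ref{prop:linear}(i) and the stable convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laws}]
If $\E\xi^2<\infty$, the law of large numbers and summation by parts give $ns_n^2\to\kappa^2$ a.s. Since $\xi_l=o(\sqrt l)$, we also have $\sqrt n\,\gamma_{n,1}\to0$. We take $\epsilon_n=n^{-1/2}$.

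In the second case, take $\epsilon_n=n^{1/\alpha-1}$. As $N_l\sim\bar\xi l$, we may replace the $\gamma_l/\epsilon_n$, $l>n$, by the independent variables $\xi_l/(\bar\xi l\epsilon_n)$. These are uniformly asymptotically negligible, and the expected number of them above $y$ tends to $L(\bar\xi y)^{-\alpha}/(\alpha-1)$. They therefore converge to the Poisson process with points
\[
p_j=\bar\xi^{-1}\big(L/((\alpha-1)\Gamma_j)\big)^{1/\alpha}.
\]
The sum of the squares of those below $\delta$ has expectation $O(\delta^{2-\alpha})$, uniformly in $n$. Hence $s^2=\sum p_j^2$.
\end{proof}

\subsection{The law of the iterated logarithm}
Write $\psi_n=\sqrt{2\log\log n/n}$ and $\varphi(t)=\sqrt{t\log\log t}$. We begin with a single function.

\begin{lemm}\label{lem:scalar}
Let $h$ be a function of level $k$.
\begin{enumerate}
\item If $\E\xi^2<\infty$, then $\limsup|\Delta_n(h)|/\psi_n=\kappa\sqrt{\Var_\mu(h)}$ a.s.
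\item If $\E\xi^2=\infty$ and $h=\One_A$ with $\emptyset\ne A\subsetneq V_k$, then $\limsup|\Delta_n(h)|/\psi_n=\infty$ a.s.
\end{enumerate}
\end{lemm}
\begin{proof}
Condition on $\F_k$, and consider the martingale
\[
S_n=\sum_{k<l\le n}\xi_l\big(h(Y_l)-\nu_{l-1}(h)\big).
\]
The values $h(Y_l)$, and hence the laws of $h$ under the $\nu_l$, can be read from $(S_n)$. By the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}, we may assume that $S_n=B(T_n)$, where $B$ is a Brownian motion. The increments $T_l-T_{l-1}$ are nonnegative, with conditional mean $\xi_l^2\Var_{\nu_{l-1}}(h)$ and conditional second moment $O(\xi_l^4)$.

(i) By \eqref{eq:series}, $\sum\xi_l^4/l^2<\infty$. The strong law for martingales thus gives $T_n/N_n\to q$, where $q=\Var_\mu(h)\,\E\xi^2/\bar\xi$. Strassen's theorem \cite{Str} implies that, a.s.,
\begin{equation}\label{eq:modulus}
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \sup_{|u-t|\le\delta t}\frac{|B(u)-B(t)|}{\varphi(t)}=0.
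\end{equation}
Hence $S_l=B(qu)+o(\varphi(u))$, uniformly for $u\in[N_l,N_{l+1}]$. When $q=0$, this follows from the ordinary law of the iterated logarithm. By \eqref{eq:incr} and summation by parts,
\begin{align*}
\Delta_n(h)=\sum_{l>n}\frac{S_l-S_{l-1}}{N_l}
&=-\frac{S_n}{N_{n+1}}+\sum_{l>n}S_l\int_{N_l}^{N_{l+1}}\frac{du}{u^2}\\
&=-\frac{B(qN_{n+1})}{N_{n+1}}+\int_{N_{n+1}}^\infty\frac{B(qu)}{u^2}\,du+o(\psi_n).
\end{align*}
This settles the case $q=0$. For $q>0$, the main term is $q\tilde B(qN_{n+1})$, where $\tilde B(t)=\int_t^\infty u^{-1}dB(u)$. The process $t\mapsto\tilde B(1/t)$ is a Brownian motion, so
\[
\limsup_{t\to\infty}|\tilde B(t)|\sqrt{t/(2\log\log t)}=1.
\]
By \eqref{eq:modulus} and $N_{n+1}/N_n\to1$, the same holds along $t=qN_n$. The limit superior in the statement is therefore $\sqrt{q/\bar\xi}$, as claimed.

(ii) Each increment of $S$ now has two possible values. We take for $T_l$ the first time after $T_{l-1}$ at which $B$ reaches one of the two corresponding levels, so that $|B(t)-S_{l-1}|\le\xi_l$ on $[T_{l-1},T_l]$. Apply the strong law to the steps with $\xi_l\le K$, and let $K\to\infty$. Since $0<\mu(A)<1$, we get $T_n/n\to\infty$.

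Consider the event that $\Delta_n(h)=O(\psi_n)$. On this event,
\[
S_n=N_k\Delta_k(h)-N_n\Delta_n(h)+\sum_{k<l\le n}\xi_l\Delta_{l-1}(h)=O(\varphi(n)),
\]
because $N_n=O(n)$. Then also $\xi_n=O(|S_n-S_{n-1}|)=O(\varphi(n))$. Thus $B(t)=O(\varphi(n))$ for $t\in[T_{n-1},T_n]$, which gives $B(t)=o(\varphi(t))$. This has probability $0$.
\end{proof}

\begin{lemm}\label{lem:equi}
If $\E\xi^2<\infty$, then a.s., for every $k$,
\[
\limsup_n\frac{\omega_k(\nu_\infty-\nu_n)}{\psi_n}\le C\kappa\max_{v\in V_k}\sqrt{w_v}.
\]
\end{lemm}
\begin{proof}
Set $D_n=\|\nu_\infty-\nu_n\|_{\sigma_n}$. For $n\ge m$, a set in $\A(\sigma_n)$ is the union of a set in $\A(\sigma_m)$ and of subsets of at most four blocks of level $m$. Hence $\sup_{n\ge m}D_n\le6M_m+4/N_m$. Apply Proposition~\ref{prop:conc} with $m=2^j$ and $t=\sqrt{\log j}$. Since $s_m\sim\kappa/\sqrt m$, the Borel--Cantelli lemma gives
\begin{equation}\label{eq:rough}
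\limsup D_n/\psi_n\le C\kappa\quad\text{a.s.}
\end{equation}

Fix $v\in V_k$. By Lemma~\ref{lem:positive}, its block evolves as a copy of the process, and we let $(D^v_n)$ be the analogue of $(D_n)$ for this copy. Let $n_v$ be the number of steps made by the copy up to time $n$. The block has size $\nu_n(v)N_n\sim w_v\bar\xi n$, and this size is also asymptotic to $\bar\xi n_v$. Thus $n_v\sim w_vn$. For $A\in\A(\sigma_n)$, we have
\[
|(\nu_\infty-\nu_n)(A\cap B_v)|\le|w_v-\nu_n(v)|+w_vD^v_{n_v}.
\]
After division by $\psi_n$, the first term has limit superior at most $\kappa\sqrt{w_v}$, by Lemma~\ref{lem:scalar}. The second has limit superior at most $C\kappa\sqrt{w_v}$, by \eqref{eq:rough}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
We first bound $\Lambda(\mu)$. For almost every $R$, the function $h_R$ takes values in $\{0,1,2\}$, so $\Lambda(\mu)\le1$.

For the lower bound, let $v\in V_k$ be a point whose column contains $1/2$. For large $k$, it is not the leftmost point of $V_k$. By Lemma~\ref{lem:positive}, its block eventually contains a non-monotone pattern of size $3$. Name its points so that $j^-<_2i^+<_2j^+$. Then $j^-$ and $j^+$ lie on the same side of $i^+$ horizontally. Complete them to a frame with a descendant $i^-$ of the leftmost point of $V_k$. A rectangle $R$ fitting this frame has $c_W=0$, $c_E=1$ and $c_S=c_N$. Hence $h_R$ equals $\One[x>1/2]+c_S$ at $\mu$-almost every point outside $Q_v$. As $w_v\to0$ when $k\to\infty$, we get $\Lambda(\mu)\ge1/2$.

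If $\E\xi^2=\infty$, the theorem follows from Lemma~\ref{lem:scalar}(ii) and from \eqref{eq:lower}, which holds for all large $n$.

Assume now that $\E\xi^2<\infty$. Proposition~\ref{prop:linear}(i) and Lemma~\ref{lem:scalar}(i), applied to the countably many $h\in\Hh$, give $\limsup d_n/\psi_n\ge\kappa\Lambda(\mu)$. For the converse inequality, fix $k$. There are finitely many classes of $k$-similar frames, so there is a random $m$ such that each class contains a frame of level $m$. By Proposition~\ref{prop:linear}(ii) and Lemma~\ref{lem:similar},
\[
d_n\le\max_{\Hh_m}|\Delta_n|+C\omega_k(\nu_\infty-\nu_n)+4/N_n\qquad\text{for }n\ge k.
\]
Lemmas~\ref{lem:scalar} and~\ref{lem:equi} then give
\[
\limsup_n d_n/\psi_n\le\kappa\Lambda(\mu)+C\kappa\max_{v\in V_k}\sqrt{w_v}.
\]
We let $k\to\infty$ and use \eqref{eq:mesh}.
\end{proof}

\end{document}
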